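\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\Lb}{\underline{L}}

\begin{document}
\title{A short proof of the energy distribution theorem for the defocusing
wave equation in two dimensional space\footnote{MSC classes: 35L05, 35L71.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Shen and Wei proved that the energy of any finite-energy solution to
$\partial_t^2u-\Delta u=-|u|^{p-1}u$ in $\Rm^2$, $p>3$, eventually travels
outward at nearly the speed of light, and they gave rates for data with a finite
weighted energy. We give a short proof of their theorem. The classical conformal
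energy density, multiplied by a suitable decreasing function of $t+|x|$, has a
nonincreasing integral. This yields one inequality from which every part of the
theorem follows, with no distinction between sub-conformal and super-conformal
powers. The range of decay rates is also doubled for the inward energy.
\end{abstract}

\section{Introduction}
We study real-valued solutions to
\[
 \left\{\begin{array}{ll}
 \partial_t^2u-\Delta u=-|u|^{p-1}u, & (x,t)\in\Rm^2\times\Rm;\\
 (u,u_t)|_{t=0}=(u_0,u_1), &
 \end{array}\right.\qquad (CP1)
\]
with $p>3$ and with finite energy
\[
 E=\int_{\Rm^2}e(x,t)\,dx,\qquad
 e=\frac12|\nabla u|^2+\frac12|u_t|^2+\frac{|u|^{p+1}}{p+1}.
\]

\subsection{Background}

\paragraph{Local and global theory}
Let $X=(\dot H^1\cap L^{p+1})(\Rm^2)\times L^2(\Rm^2)$. Data in $X$ give a unique
global solution $(u,u_t)\in C(\Rm;X)$, whose energy is constant; see
Ginibre-Velo \cite{GV85}. If the data are in $C_c^\infty$, then $u$ is of class
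$C^2$ and has bounded support on bounded time intervals. This is the usual
persistence of $H^4\times H^3$ regularity (the nonlinearity is $C^3$) together
with finite speed of propagation; see \cite{StraussBook} for the classical
theory. We need no other facts about (CP1).

\paragraph{Previous results in higher dimensions}
Decay estimates by the conformal multiplier go back to Morawetz \cite{Mor} and
Strauss \cite{Strauss}, and were developed by Ginibre-Velo \cite{GV87}. They
require the energy of the data to be finite with the weight $|x|^2$. For
$d\geq3$, weaker weights were reached by Shen's inward/outward energy theory
\cite{Shen} and by Yang \cite{Yang}, who used the $r^p$ method of
Dafermos-Rodnianski \cite{DR}. In the plane, the zeroth order terms produced by
these methods have the wrong sign.

\paragraph{Previous results in dimension 2}
For data with finite conformal energy, the potential energy is $O(t^{-2})$ if
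$p\geq5$ and $O(t^{3-p})$ if $3<p<5$; see Glassey-Pecher \cite{GP} and
\cite{GV87}. Wei-Yang \cite{WY2} improved the second bound to $O(t^{-(p-1)/2})$,
for all $1<p\leq5$. Li, Shen and Wei \cite{LSW} described the energy distribution
of arbitrary finite-energy solutions when $p>3$. Their theorem is the subject of
this paper. The only proof of it known to us is the original one, which Li-Shen
\cite{LS} adapted to $d\geq3$.

\subsection{Motivation and main idea}

\paragraph{Notations}
Let $(r,\theta)$ be polar coordinates, so that
$|\nabla u|^2=u_r^2+|\slashed{\nabla}u|^2$ with
$|\slashed{\nabla}u|=|u_\theta|/r$. Integrals in $x$ are over $\Rm^2$ unless a
region is shown, and $\|\cdot\|_s$ is the norm of $L^s(\Rm^2)$. We put
\[
 E_\kappa(u_0,u_1)=\int(1+|x|^\kappa)\,e(x,0)\,dx,\qquad
 I_\pm(t)=\int\left(|u_r\pm u_t|^2+|\slashed{\nabla}u|^2+|u|^{p+1}\right)dx .
\]

\paragraph{Morawetz estimates}
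The proof in \cite{LSW} rests on a Morawetz identity whose multiplier changes
form across a circle $|x|=R$. The leading term is cancelled against $2E$ by
finite speed of propagation. What is left contains exterior integrals of $u^2$
with the wrong sign and, if $p<5$, a potential energy term with the wrong sign.
Three arguments then cover three ranges of parameters: absorption for $p\geq5$
and slow rates, propagation of weighted energy and an exterior Hardy inequality
for $p\geq5$ and fast rates, and an integral recurrence for $3<p<5$.

\paragraph{Main idea}
We use the conformal energy instead. Its density is nonnegative in the whole
plane, and so is its flux through incoming light cones. It has two defects: it
may be infinite for finite-energy data, and it grows when $p<5$. Multiplying the
density by a decreasing function of $t+r$ removes both. A weight that behaves like
$(t+r)^{-2}$ at infinity brings the conformal energy down to the size of the
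ordinary energy. The derivative of the weight produces a flux term of good sign,
and this term dominates the sub-conformal growth pointwise. Thus we have a
monotone quantity, with no error terms.

\paragraph{Sources of the method}
The conformal identity is classical. Gaining a flux term from a weight that is
constant on null hypersurfaces is also a known device, as in Alinhac's ghost
weight \cite{Al}. The closest precedent is the work of Wei-Yang \cite{WY2,WY3},
who offset the sub-conformal term by multiplying a null conformal Killing field by
a function of $t-x_1$. Their estimates are in terms of $E_2$. Here the field is
the radial one, the weight depends on $t+r$, and it is adapted to the final time
so that finite energy suffices. Recovering an $L^2$ norm of $u$ by integrating the
two dimensional conformal energy in time is known as well; see Ma \cite{Ma} for a
version on hyperboloids. Bounding the solution by the data with a weight like
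$\min\{1,|x|/t\}$, and then applying dominated convergence, is taken from
\cite{LSW}.

\subsection{Main Results}

\begin{theorem}\label{main}
Let $p>3$ and let $u$ be a finite-energy solution to (CP1). As
$t\rightarrow\pm\infty$, the following hold.
\begin{itemize}
 \item[(a)] $\displaystyle\int_{|x|<|t|}\frac{|t|-|x|}{|t|}\,e(x,t)\,dx\rightarrow0$.
 \item[(b)] $I_\pm(t)\rightarrow0$.
 \item[(c)] If $E_\kappa(u_0,u_1)<+\infty$ for some $0<\kappa<\min\{2,p-3\}$, then
 $|t|^\kappa I_\pm(t)\rightarrow0$. If also $\kappa<1$, then
 \[
  \int_{|x|<|t|}\frac{|t|-|x|}{|t|^{1-\kappa}}\,e(x,t)\,dx\rightarrow0 .
 \]
\end{itemize}
\end{theorem}

\noindent This contains Theorem 1.1 of \cite{LSW}, in which both limits in (c) are
proved for $0<\kappa<\min\{1,\frac{p-3}{2}\}$. We deduce it from a single
inequality.

\begin{theorem}\label{inequality}
Let $p>3$, $0<\beta<2$ and $\beta\leq p-3$. Every finite-energy solution to (CP1)
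satisfies $I_+(t)\lesssim_{p,\beta}H(t)$ for $t\geq0$, where
\[
 H(t)=\int\left(\min\left\{1,\frac{1+|x|}{1+t}\right\}\right)^{\beta}h(x)\,dx,
 \qquad h(x)=e(x,0)+\frac{u_0(x)^2}{(1+|x|)^2}.
\]
\end{theorem}

\begin{remark}
The two scattering theorems of \cite{LSW} are applications of the energy
distribution theorem, and we do not repeat their deduction. In the radial one, the
condition $p>1+2\sqrt3$ serves to make $\kappa=\frac4{p+1}$ admissible in part
(c). In Theorem \ref{main} this value is admissible for all $p>1+2\sqrt2$.
\end{remark}

\paragraph{The structure of this work}
Section 2 contains two standard lemmata. Section 3 proves the weighted conformal
identity and Theorem \ref{inequality}. Section 4 derives Theorem \ref{main}.

\section{Preliminary Results}

The first lemma will be applied only to initial data.

\begin{lemma}[Hardy inequalities]\label{hardy}
If $g\in(\dot H^1\cap L^{p+1})(\Rm^2)$ and $\kappa>0$, then
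\[
 \left\|(1+|x|)^{-1}g\right\|_2\lesssim_p\|g\|_{p+1},\qquad
 \left\||x|^{\kappa/2-1}g\right\|_2\leq\frac2\kappa\left\||x|^{\kappa/2}\nabla g\right\|_2 .
\]
\end{lemma}
\begin{proof}
The first bound is H\"older's inequality, since $(1+|x|)^{-1}\in L^s$ for all
$s>2$. On almost every ray from the origin, $g$ is locally absolutely continuous
and, as $g\in L^{p+1}$, tends to zero along a sequence going to infinity. Hence
$|g(x)|\leq\int_1^\infty|x|\,|(\nabla g)(\lambda x)|\,d\lambda$ almost
everywhere. Multiply by $|x|^{\kappa/2-1}$ and apply Minkowski's inequality. The
resulting constant is $\int_1^\infty\lambda^{-1-\kappa/2}d\lambda=2/\kappa$.
\end{proof}

\begin{lemma}[Smooth approximation]\label{approx}
For each $T>0$, every finite-energy solution $u$ is the limit in $C([0,T];X)$ of
solutions $u^n$ with $C_c^\infty$ data.
\end{lemma}
\begin{proof}
Cutting off and mollifying gives $C_c^\infty$ data at a distance
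$\varepsilon_n\rightarrow0$ from $(u_0,u_1)$ in $X$. The error from the derivative
of the cut-off tends to zero because $u_0/(1+|x|)\in L^2$. Put $z=u^n-u$ and
$D(t)=\sup_{0\leq s\leq t}\|(\nabla z,z_t)(s)\|_2$. We have
$\|z(t)-z(0)\|_{H^1}\leq(2+T)D(t)$ and $H^1\hookrightarrow L^{p+1}$, so
$\|(z,z_t)(t)\|_X\lesssim\varepsilon_n+D(t)$. By energy conservation and the
embedding $\dot H^1\cap L^{p+1}\hookrightarrow L^{2p}$, the two nonlinear terms
differ in $L^2$ by $O(\|z\|_{2p})=O(\varepsilon_n+D)$. The linear energy
inequality now gives $D(t)\lesssim\varepsilon_n+\int_0^tD$, and Gronwall's
inequality completes the proof.
\end{proof}

\section{Conformal Identity and Estimates}

Until the last paragraph of this section, $u$ is a solution with $C_c^\infty$ data
and $t\geq0$. Set
\[
 \tau=1+t,\qquad a=\tau+r,\qquad b=\tau-r,\qquad
 L=\partial_t+\partial_r,\qquad\Lb=\partial_t-\partial_r ,
\]
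so that $La=\Lb b=2$ and $\Lb a=Lb=0$. With $v=u_\theta/r$ and
$F=|u|^{p+1}/(p+1)$, define
\[
 A=aLu+u,\qquad B=b\Lb u+u,\qquad G=v^2+2F .
\]
Up to a constant factor, the conformal energy density is
\[
 q=A^2+B^2+(a^2+b^2)G .
\]

\subsection{Conformal identity}

\begin{proposition}[Weighted conformal identity]\label{identity}
For any Lipschitz function $w$ on $[1,\infty)$ and any $T>0$,
\begin{equation}\label{weighted}
 \left.\int w(a)\,q\,dx\,\right|_{t=0}^{t=T}
 =\int_0^T\!\!\int\left[2w'(a)(B^2+a^2G)+4(5-p)\,\tau\,w(a)F\right]dx\,dt .
\end{equation}
\end{proposition}
\begin{proof}
The equation reads $L\Lb u=u_r/r+Z$, where $Z=u_{\theta\theta}/r^2-|u|^{p-1}u$.
Since $A-B=2(ru_t+\tau u_r)$, it gives
\[
 \Lb A=aZ+\frac{A-B}{2r},\qquad LB=bZ+\frac{A-B}{2r}.
\]
Let $K=a^2L+b^2\Lb$ and $M=aA+bB=Ku+2\tau u$. Then
\begin{equation}\label{step1}
 \Lb(rA^2)+L(rB^2)=B^2-A^2+(A+B)(A-B)+2rZM=2rZM .
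\end{equation}
Next, $Kr=a^2-b^2=4\tau r$, so
$M_\theta=K(rv)+2\tau rv=r(Kv+6\tau v)$. Also
$|u|^{p-1}uM=KF+2(p+1)\tau F$. Therefore
\begin{align}
 2rZM&=\partial_\theta(2vM)-2rv(Kv+6\tau v)-2rKF-4(p+1)\tau rF\nonumber\\
 &=\partial_\theta(2vM)-r(KG+12\tau G)+4(5-p)\tau rF.\label{step2}
\end{align}
By the product rule,
\begin{equation}\label{step3}
 \Lb(rb^2G)+L(ra^2G)=rKG+\left(a^2-b^2+4r(a+b)\right)G=r(KG+12\tau G).
\end{equation}
Adding \eqref{step1}, \eqref{step2} and \eqref{step3}, we obtain
\[
 \Lb\left[r(A^2+b^2G)\right]+L\left[r(B^2+a^2G)\right]
 =\partial_\theta(2vM)+4(5-p)\tau rF .
\]
Multiply by $w(a)$, use $\Lb[w(a)]=0$ and $L[w(a)]=2w'(a)$, and integrate with
respect to $dr\,d\theta\,dt$. There are no boundary terms in $r$, because both
expressions in square brackets vanish at $r=0$ and for large $r$.
\end{proof}

\subsection{Conformal inequalities}

Fix $\beta$ as in Theorem \ref{inequality}.

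\begin{corollary}\label{monotone}
For every $T\geq0$ we have
$\displaystyle\int\left.\frac{q}{a^2}\right|_{t=T}dx\leq8H(T)$.
\end{corollary}
\begin{proof}
Choose
\[
 w(a)=\frac1{a^2}\left(\min\left\{1,\frac a{1+T}\right\}\right)^\beta .
\]
Then $aw'\leq-(2-\beta)w\leq0$ almost everywhere. We also have $G\geq2F$,
$5-p\leq2-\beta$ and $0<\tau\leq a$. Thus the integrand on the right of
\eqref{weighted} is at most
\[
 4aF\left(aw'+(2-\beta)w\right)\leq0 ,
\]
and $\int w(a)q\,dx$ is no larger at $t=T$ than at $t=0$. At $t=T$ we have
$w(a)=a^{-2}$ for every $x$. At $t=0$ we have $|b|\leq a=1+r$, so
\[
 \frac q{a^2}\leq2(Lu)^2+2(\Lb u)^2+\frac{4u^2}{a^2}+2G\leq8h .\qedhere
\]
\end{proof}

\paragraph{Proof of Theorem \ref{inequality}}
Since $u_r+u_t=(A-u)/a$ and $G\leq q/a^2$, Corollary \ref{monotone} gives
\begin{equation}\label{reduction}
 I_+(t)\lesssim_pH(t)+\left\|u(\cdot,t)/a\right\|_2^2 .
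\end{equation}
We bound the last term by integrating along the rays $x=\tau y$. Define
\[
 V(y,t)=\frac{\tau\,u(\tau y,t)}{1+|y|},\qquad\hbox{so that}\qquad
 V_t(y,t)=\frac{(A+B)(\tau y,t)}{2(1+|y|)} ;
\]
here we used $A+B=2(\tau u_t+ru_r+u)$. The change of variables $x=\tau y$ and
Corollary \ref{monotone} show that
\[
 \|V(\cdot,t)\|_2=\tau\left\|\frac ua\right\|_2,\qquad
 \|V_t(\cdot,t)\|_2=\left\|\frac{A+B}{2a}\right\|_2\leq2H(t)^{1/2}.
\]
By the definition of $H$ we have $\|V(\cdot,0)\|_2^2\leq H(0)$, and
$H(s)\leq\left(\frac{\tau}{1+s}\right)^\beta H(t)$ for $0\leq s\leq t$. As
$\beta<2$, it follows that
\[
 \tau\left\|\frac{u(\cdot,t)}a\right\|_2\leq H(0)^{1/2}+2\int_0^tH(s)^{1/2}ds
 \leq\left(1+\frac4{2-\beta}\right)\tau H(t)^{1/2}.
\]
Together with \eqref{reduction}, this proves the theorem for $C_c^\infty$ data.

For fixed $t$, the quantity $I_+(t)$ is a continuous function of
$(u,u_t)(t)\in X$. By the first bound in Lemma \ref{hardy}, $H(t)$ is a continuous
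function of $(u_0,u_1)\in X$. So Lemma \ref{approx} extends the inequality to all
finite-energy solutions. \qed

\section{Energy Distribution}

We now prove Theorem \ref{main}. Replacing $u(x,t)$ by $u(x,-t)$ exchanges $I_+$
and $I_-$, so we consider only $t\rightarrow+\infty$. Suppose that
$E_\kappa(u_0,u_1)<+\infty$ with $0\leq\kappa<\min\{2,p-3\}$. Parts (a) and (b)
are the case $\kappa=0$.

\paragraph{Proof of part (b) and the first limit in part (c)}
Lemma \ref{hardy} gives $(1+|x|)^\kappa h\in L^1$: use its first bound if
$\kappa=0$ and its second bound if $\kappa>0$. Pick $\beta$ with
$\kappa<\beta<\min\{2,p-3\}$. The function
\[
 (1+t)^\kappa\left(\min\left\{1,\frac{1+|x|}{1+t}\right\}\right)^\beta
\]
is at most $(1+|x|)^\kappa$, and it tends to zero for each $x$ as
$t\rightarrow+\infty$. Theorem \ref{inequality} and dominated convergence yield
\begin{equation}\label{decay}
 (1+t)^\kappa I_+(t)\lesssim(1+t)^\kappa H(t)\rightarrow0 .
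\end{equation}

\paragraph{Proof of part (a) and the second limit in part (c)}
Multiply the local energy identity $\partial_te=\operatorname{div}(u_t\nabla u)$
by $\max\{t-|x|,0\}$ and integrate. This gives
\[
 \int_{|x|<t}(t-|x|)\,e(x,t)\,dx=\int_0^t\!\!\int_{|x|<s}(e+u_tu_r)(x,s)\,dx\,ds ,
\]
first for $C_c^\infty$ data and then, by Lemma \ref{approx}, in general. Because
\[
 e+u_tu_r=\frac12|u_r+u_t|^2+\frac12|\slashed{\nabla}u|^2+\frac{|u|^{p+1}}{p+1},
\]
the right hand side is at most $\int_0^tI_+(s)\,ds$. The function $I_+$ is bounded
by energy conservation, and $I_+(s)=o(s^{-\kappa})$ by \eqref{decay}. If
$\kappa<1$, this integral is therefore $o(t^{1-\kappa})$. This completes the proof
of Theorem \ref{main}. \qed

\begin{remark}
The last identity shows that $\int_{|x|<t}(t-|x|)e\,dx$ is nondecreasing in $t$.
Hence the second limit in part (c) fails for $\kappa\geq1$, unless $u$ vanishes in
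the cone $|x|<t$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Al} S. Alinhac. The null condition for quasilinear wave equations in two
space dimensions I. \emph{Invent. Math.} 145 (2001), 597--618.
\bibitem{DR} M. Dafermos and I. Rodnianski. A new physical-space approach to decay
for the wave equation with applications to black hole spacetimes. \emph{XVIth
International Congress on Mathematical Physics}, World Scientific, 2010, 421--432.
\bibitem{GV85} J. Ginibre and G. Velo. The global Cauchy problem for the non linear
Klein-Gordon equation. \emph{Math. Z.} 189 (1985), 487--505.
\bibitem{GV87} J. Ginibre and G. Velo. Conformal invariance and time decay for non
linear wave equations I, II. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 47
(1987), 221--276.
\bibitem{GP} R. Glassey and H. Pecher. Time decay for nonlinear wave equations in
two space dimensions. \emph{Manuscripta Math.} 38 (1982), 387--400.
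\bibitem{LS} L. Li and R. Shen. Energy distribution of solutions to defocusing
semi-linear wave equation in higher dimensional space. arXiv:2106.13994.
\bibitem{LSW} L. Li, R. Shen and L. Wei. Energy distribution of solutions to
defocusing semi-linear wave equation in two dimensional space. arXiv:2104.13041.
\bibitem{Ma} Y. Ma. Global solutions of nonlinear wave-Klein-Gordon system in two
spatial dimensions: weak coupling case. arXiv:1907.03516.
\bibitem{Mor} C. S. Morawetz. The limiting amplitude principle. \emph{Comm. Pure
Appl. Math.} 15 (1962), 349--361.
\bibitem{Shen} R. Shen. Inward/outward energy theory of non-radial solutions to 3D
semi-linear wave equation. \emph{Adv. Math.} 374 (2020).
\bibitem{Strauss} W. A. Strauss. Decay and asymptotics for $\Box u=F(u)$.
\emph{J. Funct. Anal.} 2 (1968), 409--457.
\bibitem{StraussBook} W. A. Strauss. \emph{Nonlinear Wave Equations}. CBMS Regional
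Conference Series in Mathematics 73, Amer. Math. Soc., 1989.
\bibitem{WY2} D. Wei and S. Yang. On the global behaviors for defocusing semilinear
wave equations in $\Rm^{1+2}$. arXiv:2003.02399.
\bibitem{WY3} D. Wei and S. Yang. On the defocusing semilinear wave equations in
three space dimension with small power. arXiv:2104.11419.
\bibitem{Yang} S. Yang. Global behaviors of defocusing semilinear wave equations.
arXiv:1908.00606.
\end{thebibliography}

\end{document}
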